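\documentclass[aps,reprint,english]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{physics}

\newcommand{\YSO}{Y$_2$SiO$_5$}
\newcommand{\pErYSO}{$^{167}$Er$^{3+}$:Y$_2$SiO$_5$}
\newcommand{\pEr}{$^{167}$Er$^{3+}$}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A lower bound of one second on the ground state spin coherence time\\ of \pErYSO\ at zero magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A spin memory for superconducting qubits should work without an applied magnetic field. In erbium-167-doped yttrium orthosilicate the longest spin coherence time measured in this regime is 1.48\,ms, and it has been argued that a field is needed to go much beyond 4\,ms. We show theoretically that it is not. A small fraction of the ions in a cold, dilute crystal is placed on a strong zero field clock transition and decoupled with randomly signed echoes. For the secular spin model of this system we prove a lower bound on the coherence which holds to all orders in the yttrium spin dynamics and the erbium flip-flops. With ideal pulses, spin-free silicon and a temperature of 10\,mK, it gives coherence times above 0.4\,s at 5 parts per billion of erbium-167 and above 1\,s at 2 parts per billion. The second value is 670 times the measured one. The collective microwave coupling remains comparable to that in the earlier experiment.
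\end{abstract}

\maketitle

\section{Introduction}

Superconducting qubits are fast, but they store quantum states only briefly and cannot be connected directly to optical fibers. Erbium doped crystals could help with both problems, because erbium has microwave spin transitions as well as an optical transition near 1.5\,$\mu$m. The hyperfine coherence of \pErYSO\ has been preserved for 1.3\,s in a field of 7\,T~\cite{rancic}. Superconducting circuits work best with no field at all, so it is important to know whether such times are possible at zero field.

Rakonjac \emph{et al.}~\cite{rakonjac} studied this question in a crystal with 50\,ppm of \pEr\ at 3.2\,K. With dynamic decoupling they reached 380\,$\mu$s on ground state transitions, labeled A, and 1.48\,ms in the optically excited state. They also found two zero first-order Zeeman (ZEFOZ) transitions, D at 774\,MHz and E at 823.8\,MHz. These were expected to perform best, but D had the shortest coherence time and E gave no echo. They attributed the decoherence mainly to Er--Er flip-flops, and noted that dilution would cost coupling to a resonator.

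Matsuura \emph{et al.}~\cite{matsuura} estimated coherence times for all the zero field transitions from their curvature and the size of the field fluctuations, without modeling decoupling. Their best value was 4.12\,ms, limited by yttrium nuclei. They concluded that dilution below 10\,ppm does not help and that an external field is essential. The much longer times predicted for this material~\cite{matsuura,srivastava} are at finite fields.

Zero field ZEFOZ transitions have also been studied in \pEr:CaWO$_4$~\cite{marsh,mair}, and have been especially successful for $^{171}$Yb$^{3+}$~\cite{ortu}. That ion has given 10\,ms in \YSO~\cite{nicolas} and 0.15\,s in CaWO$_4$~\cite{tiranov}, the longest zero field value we know of for a Kramers ion. Welinski \emph{et al.}~\cite{welinski} extended its optical coherence by emptying the levels that take part in flip-flops. We borrow this idea, since global pulses alone cannot remove the interaction between strongly anisotropic spins~\cite{merkel}.

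Here we derive an explicit lower bound on the coherence of a zero field ZEFOZ transition in an interacting ensemble. We use it to find conditions under which the coherence time of \pErYSO\ exceeds one second. Nonperturbative bounds of this type were obtained for a single electron in a nuclear bath by Shenvi \emph{et al.}~\cite{shenvi}. Ours also covers the dipolar interactions of a driven, randomly doped crystal. We report no measurement or simulation. The bound is exact for the model in Sec.~III, and its numerical values rest on the material parameters in Sec.~IV\,D.

\section{Zero field structure of $^{167}$E\lowercase{r}$^{3+}$:Y$_2$S\lowercase{i}O$_5$}

We consider the ground state of ions in site 1 and set $\hbar=1$. The Hamiltonian and the magnetic moment are
\begin{equation}
H_{\rm hf}=\mathbf I\cdot\mathbf A\cdot\mathbf S+\mathbf I\cdot\mathbf Q\cdot\mathbf I,
\qquad \boldsymbol\mu=-\mu_B\,\mathbf g\cdot\mathbf S ,
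\end{equation}
with $S=1/2$ and $I=7/2$. We neglect the small nuclear moment of erbium. Chen \emph{et al.}~\cite{chen} give the principal values $(A_x,A_y,A_z)=(260,22,1525)$\,MHz. Along these axes their $\mathbf g$ matrix has $|\mathbf g\hat{\mathbf x}|^2=5.1$ and $|\mathbf g\hat{\mathbf z}|^2=210.4$, and $\Tr\mathbf g^2=218.6$.

The term $A_zI_zS_z$ arranges the 16 levels in pairs. The outer pairs remain nearly degenerate doublets. The four levels with $|m_I|=1/2$, numbered 7 to 10 from the bottom, are well separated. To lowest order their energies are
\begin{equation}
-\tfrac14A_z\pm(A_x+A_y),\qquad \tfrac14A_z\pm(A_x-A_y).
\label{eq:central}
\end{equation}
We use the word \emph{manifold} for either an unresolved doublet or an isolated level, and write $\Pi_k$ for the projector on manifold $k$.

Because $I+S$ is an integer, the eigenstates can be chosen invariant under time reversal. The moment is odd under time reversal, so its matrix elements in this basis are $i$ times real vectors, and its diagonal elements vanish. For every state $\ket{c}$ there is also the sum rule
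\begin{equation}
\sum_l|\mel{l}{\boldsymbol\mu}{c}|^2=\tfrac14\mu_B^2\Tr\mathbf g^2\equiv\mu^2=54.7\,\mu_B^2 .
\label{eq:sumrule}
\end{equation}

We store the coherence on the flatter of the transitions $7\leftrightarrow9$ and $8\leftrightarrow10$, which we identify with E, and call its levels $a$ and $b$. The derivation needs only that both levels are isolated. To lowest order the transition moment is $d=\mu_B|\mathbf g\hat{\mathbf x}|/2$, or 16\,GHz/T. Transitions A have 440\,MHz/T~\cite{rakonjac}, so far fewer ions are needed on E for the same microwave coupling.

The transitions $7\leftrightarrow8$ and $9\leftrightarrow10$ carry almost the whole moment $\mu$. In a warm crystal an ion in $a$ or $b$ therefore has many strongly coupled flip-flop partners, which may be why E gave no echo. At 10\,mK these partners are nearly absent, since most ions are in the lowest doublet.

\section{Proposed Setup and Model}

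The crystal is cooled at zero field. A preparation pulse then moves a fraction $p$ of the site 1 ions to level $a$. We call an ion \emph{active} if it is in $a$ or $b$.

During storage, ideal instantaneous $\pi$ pulses exchange $a$ and $b$ on every ion. Let $y(t)=\pm1$ change sign at each pulse, with $y=1$ before and after the sequence. Time is divided into blocks of length $2\tau$. For each block a fair coin decides whether $y$ takes the values $(+1,-1)$ or $(-1,+1)$ in its two halves. This is a form of the random decoupling of Viola and Knill~\cite{viola}.

The model has four ingredients.

(i) \emph{Ions.} The site 1 ions form a Poisson distribution of density $n$ in a finite crystal of any size, with random subsites. Manifold $k$ of ion $j$ has a static shift $\delta_{jk}$. The shifts are independent and Lorentzian with half width $\gamma$, so each transition has full width $4\gamma$.

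(ii) \emph{Flip-flops.} Ions at separation $r\hat{\mathbf r}$ exchange manifolds through the secular dipolar interaction
\begin{equation}
W_{ij}=\frac{\mu_0}{4\pi r^3}\sum_{k\ne l}(\Pi_l\boldsymbol\mu\Pi_k)_i\cdot\mathbf T\cdot(\Pi_k\boldsymbol\mu\Pi_l)_j ,
\label{eq:W}
\end{equation}
where $\mathbf T=1-3\hat{\mathbf r}\hat{\mathbf r}^{T}$. Inactive ions may have any further terms that leave each ion in its manifold. These include tunneling within a doublet, Ising couplings to each other, and superhyperfine couplings.

(iii) \emph{Host nuclei.} Each ion has its own bath of unpolarized $^{89}$Y spins $\mathbf I_k$, with gyromagnetic ratio $\gamma_Y$. They produce the field operator
\begin{equation}
\mathbf B=-\sum_k\lambda_k\mathbf T_k\mathbf I_k,\qquad \lambda_k=\frac{\mu_0\gamma_Y}{4\pi r_k^3}.
\end{equation}
Let $M_2$ and $M_4$ be upper bounds on $\sum\lambda_k^2$ and $\sum\lambda_k^4$ about any yttrium site.

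(iv) \emph{Spectral diffusion.} The nonresonant field of all other paramagnetic ions is a classical random field $\mathbf F(t)$ with arbitrary time dependence. It is independent of the shifts and of the coin tosses. The latter is natural because the pulses only exchange levels with no moment. Apart from an exceptional fraction $q_0$ of the ions, we assume $\E|\mathbf F(t)|^4\le F_0^4$, where $\E$ denotes an average.

An ion in level $c=a,b$ has no linear Zeeman effect, so its nuclei evolve under
\begin{equation}
H_c=H_Y+(\mathbf B+\mathbf F)\cdot\boldsymbol\chi_c\cdot(\mathbf B+\mathbf F).
\end{equation}
Here $H_Y$ contains the full Y--Y dipolar coupling and the nuclear Zeeman energy in $\mathbf F$. The real symmetric tensor
\begin{equation}
\boldsymbol\chi_c=\sum_{l\ne c}\frac{\mel{c}{\boldsymbol\mu}{l}\mel{l}{\boldsymbol\mu}{c}}{E_c-E_l}
\label{eq:chi}
\end{equation}
gives the quadratic Zeeman shift. We put $\boldsymbol\chi_-=\boldsymbol\chi_b-\boldsymbol\chi_a$ and $\boldsymbol\chi_+=(\boldsymbol\chi_a+\boldsymbol\chi_b)/2$. Let $\chi_-$ bound the largest absolute eigenvalue of $\boldsymbol\chi_-$, and let $\chi_+$ bound the sum of the absolute eigenvalues of $\boldsymbol\chi_+$.

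We follow an ion $0$ at the origin, prepared in $\ket{+}=(\ket{a}+\ket{b})/\sqrt2$. Each other ion is independently in $a$ with probability $p$. Otherwise it is in an inactive mixed state, in which each level of manifold $k$ has population $P_k$. The coherence after a whole number of blocks is
\begin{equation}
L(t)=\E\,\big\langle\,\ketbra{a}{b}+\ketbra{b}{a}\,\big\rangle_{\text{ion }0}.
\end{equation}
This is the diagonal element of the propagator for one stored excitation, so it is also the recall amplitude averaged over all spin wave modes. We define $T_2$ as the time at which $L$ first falls to $1/e$, which agrees with the convention of Ref.~\cite{rakonjac} for an exponential decay.

\section{Results}

Two kinds of flip-flop affect an active ion. It can exchange $a$ and $b$ with another active ion, or its excitation can hop to an inactive ion. The corresponding frequency scales are
\begin{equation}
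\nu_a=\tfrac13\mu_0\,pn\,d^2,\qquad \nu_h=\tfrac13\mu_0\,n\,d_h^2 ,
\end{equation}
where
\begin{equation}
d_h^4=\frac12\sum_{c=a,b}\ \sum_{k\ne a,b}P_k\,d_{ck}^4,\qquad
d_{ck}^2=\sum_{l\in k}|\mel{l}{\boldsymbol\mu}{c}|^2 .
\label{eq:dh}
\end{equation}
The magnetic noise enters through
\begin{align}
K={}&6\chi_+\chi_-\sqrt{2M_2M_4}\,\big(\sqrt{3M_2}+F_0\big)\nonumber\\
&+9\sqrt3\,\chi_-|\gamma_Y|M_2\big(\sqrt{3M_2}+F_0\big),\label{eq:K}\\
v={}&\chi_-F_0\big(2\sqrt{M_2}+F_0\big).\label{eq:v}
\end{align}
Our main result is that, for any positive $q_1$, $q_2$ and $q_3$,
\begin{multline}
\frac{1-L(t)}{2}\le q_0+q_1+q_2+q_3\\
+\left[\alpha+\frac{\beta}{\sqrt{q_1}}+\zeta\left(\frac1{q_2}+\frac{27q_1}{16\sqrt{q_3}}\right)^{1/2}\right]^2 ,
\label{eq:main}
\end{multline}
with
\begin{align}
\alpha&=\sqrt{t\tau/8}\;(\tau K+2v),\\
\beta&=\sqrt{2/5}\;\nu_at\,\min\{1,(\gamma\tau)^{-1/2}\},\\
\zeta&=\nu_h\sqrt{8t/(5\gamma)} .
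\end{align}
The noise term $\alpha$ vanishes as $\tau\to0$, so yttrium sets no fixed limit on $T_2$. The term $\beta$ grows as $t$ but involves only the density of active ions. The total density appears in $\zeta$, which grows only as $\sqrt t$. We prove Eq.~(\ref{eq:main}) in the next three subsections and then evaluate it.

\subsection{Dephasing without flip-flops}

Let $L_0$ be the coherence of ion $0$ when its flip-flops are switched off. We show that
\begin{equation}
(1-L_0)/2\le\alpha^2 .
\label{eq:L0}
\end{equation}
In this subsection $\tr$ is the normalized trace over the nuclei and $\|O\|^2=\tr O^\dagger O$.

The static shifts cancel in each block. The two components of $\ket{+}$ give nuclear evolutions $U_\pm$, and $L_0=\E\,\mathrm{Re}\tr U_-^\dagger U_+$. Fix $\mathbf F(t)$. A further block applies a unitary $X_+$ to one component and $X_-$ to the other, and the coin decides which. Averaging over this coin inserts
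\begin{equation}
\tfrac12(X_-^\dagger X_++X_+^\dagger X_-)=1-\tfrac12(X_+-X_-)^\dagger(X_+-X_-)
\end{equation}
between $U_-^\dagger$ and $U_+$. For positive $O$ and unitary $U$ we have $|\tr OU|\le\tr O$. Each block therefore lowers $L_0$ by at most $\frac12\|X_+-X_-\|^2$, whatever the memory of the bath.

The generators of $X_\pm$ are $\bar H\pm y(V+V')/2$, where $\bar H=(H_a+H_b)/2$ and
\begin{equation}
V=\mathbf B\cdot\boldsymbol\chi_-\cdot\mathbf B,\qquad
V'=\mathbf F\cdot\boldsymbol\chi_-\cdot(2\mathbf B+\mathbf F).
\end{equation}
Let $Y(t)$ be the integral of $y$. It vanishes at both ends of the block, and $\int|Y|\,dt=\tau^2$. Changing frame by $e^{\pm iYV/2}$ leaves $X_\pm$ unchanged and turns the generators into $e^{\pm iYV/2}(\bar H\pm yV'/2)e^{\mp iYV/2}$. Their difference has norm at most $|Y|\,\|[\bar H,V]\|+\|V'\|$, so
\begin{equation}
\|X_+-X_-\|\le\int\big(|Y|\,\|[\bar H,V]\|+\|V'\|\big)\,dt .
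\label{eq:block}
\end{equation}

To bound these norms, write $B_u=\mathbf u\cdot\mathbf B=\sum_kB_{uk}$ for a unit vector $\mathbf u$, and let $\sigma_u=\|B_u\|$. The eigenvalues of $\mathbf T$ are $1,1,-2$. Hence $\sigma_u^2\le M_2$, and for three orthogonal directions $\mathbf w$,
\begin{equation}
\sum_w\sigma_w^2\le\tfrac32M_2,\qquad\sum_w\sigma_w\le\sqrt{9M_2/2}.
\label{eq:sigma}
\end{equation}
It follows that $\|V'\|$ is at most Eq.~(\ref{eq:v}) with $|\mathbf F|$ in place of $F_0$.

For a single nucleus, $[B_{uk},B_{wk}]=iC_k$ with $C_k=\lambda_k^2(\mathbf T_k\mathbf u\times\mathbf T_k\mathbf w)\cdot\mathbf I_k$. This operator is orthogonal to $B_{uk}$ and $B_{wk}$ in the trace inner product. Since $|\mathbf T\mathbf u\times\mathbf T\mathbf w|\le2$, we have $\sum\|C_k\|^2\le M_4$. The spin-1/2 algebra gives
\begin{align}
[B_u,B_w^2]&=2i\sum{}'\,C_kB_{wl},\label{eq:c1}\\
[B_u^2,B_w^2]&=4i\sum{}'\,C_kB_{ul}B_{wm}\nonumber\\
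&\quad+4i\sum{}'\,C_k\tr(B_{ul}B_{wl}),\label{eq:c2}
\end{align}
where the primed sums run over distinct indices.

In the squared norm of each sum, a factor $C$ can only pair with another $C$. Equation~(\ref{eq:c1}) thus has norm at most $2\sigma_w\sqrt{M_4}$. The first term of Eq.~(\ref{eq:c2}) allows two pairings of the remaining factors, so its squared norm is at most $32\sigma_u^2\sigma_w^2M_4$ by the Cauchy--Schwarz inequality. The second term is orthogonal to the first and contributes at most $16\sigma_u^2\sigma_w^2M_4$. Expanding $\boldsymbol\chi_\pm$ along their principal axes and using Eq.~(\ref{eq:sigma}), we obtain
\begin{equation}
\|[\bar H-H_Y,V]\|\le6\chi_+\chi_-\sqrt{2M_2M_4}\,\big(\sqrt{3M_2}+|\mathbf F|\big).
\end{equation}

It remains to treat $H_Y$. Its pair terms $h_{kl}$ satisfy $\sum_l\|h_{kl}\|^2\le\frac38\gamma_Y^2M_2$. The commutators $[h_{kl},B_w]$ are bilinear in spins $k$ and $l$, so they are mutually orthogonal. Each has norm at most $2\|h_{kl}\|(\|B_{wk}\|+\|B_{wl}\|)$. Adding the Zeeman term gives
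\begin{equation}
\|[H_Y,B_w]\|\le|\gamma_Y|\,\sigma_w\big(\sqrt{3M_2}+|\mathbf F|\big).
\end{equation}
A Hermitian polynomial $O$ of degree at most $m$ in Pauli operators obeys $(\tr O^4)^{1/4}\le3^{m/2}\|O\|$~\cite{montanaro}. H\"older's inequality then gives $\|[H_Y,B_w^2]\|\le6\sqrt3\,\sigma_w\|[H_Y,B_w]\|$. Summing over $w$ produces the second line of Eq.~(\ref{eq:K}), again with $|\mathbf F|$ in place of $F_0$.

Finally we average Eq.~(\ref{eq:block}) over $\mathbf F$ using Minkowski's inequality, and find $\E\|X_+-X_-\|^2\le(\tau^2K+2\tau v)^2$. There are $t/2\tau$ blocks, which proves Eq.~(\ref{eq:L0}).

\subsection{A golden rule inequality}

Inhomogeneous broadening slows flip-flops. This is usually estimated with Fermi's golden rule, but we need an inequality that holds in a driven many-body system.

Let $U(t,s)$ be generated by $H(t)+\sum_\nu\delta_\nu G_\nu$, possibly interrupted by pulses. The $G_\nu$ are projectors and the $\delta_\nu$ are independent Lorentzian variables of half width $\gamma$. Let $G$ be a projector with $\sum_\nu G_\nu\ge mG$, and let the vectors $f(s)$ lie in its range. If $H$, the pulses and $f$ do not depend on the $\delta_\nu$, then
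\begin{equation}
\mathcal D\equiv\E\left\|\int_0^tU(t,s)f(s)\,ds\right\|^2\le\frac{2}{m\gamma}\int_0^t\|f(s)\|^2ds .
\label{eq:golden}
\end{equation}
This is a smoothing estimate of the kind introduced by Kato~\cite{kato}. The proof uses Lloyd's method of averaging over Lorentzian disorder~\cite{lloyd}.

Expanding the square gives $\mathcal D=2\,\mathrm{Re}\int_0^t\langle f(s)|\phi(s)\rangle\,ds$, where
\begin{equation}
\phi(s)=\int_0^s\E\,U(s,s')f(s')\,ds'.
\end{equation}
For $s\ge s'$ the propagator is analytic and bounded in the lower half plane of each $\delta_\nu$. By Cauchy's theorem the average replaces each $\delta_\nu$ by $-i\gamma$. Hence
\begin{equation}
\dot\phi=-iH\phi-\gamma\sum_\nu G_\nu\phi+f
\end{equation}
between pulses, while the pulses preserve $\|\phi\|$. Integrating $d\|\phi\|^2/ds$ gives
\begin{equation}
\mathcal D=\|\phi(t)\|^2+2\gamma\sum_\nu\int\|G_\nu\phi\|^2\ge2m\gamma\int\|G\phi\|^2 .
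\end{equation}
Because $f=Gf$, the Cauchy--Schwarz inequality also gives $\mathcal D^2\le4\int\|f\|^2\int\|G\phi\|^2$. Combining the two proves Eq.~(\ref{eq:golden}).

The constant is the golden rule rate at line center and cannot be improved. For a single level and constant $f$, the ratio of the two sides tends to one when $\gamma t\gg1$.

\subsection{Erbium flip-flops}

We decompose the initial state into pure states $\psi$ in which every ion other than $0$ has a definite manifold, and include this choice in $\E$. Let $P=1-\ketbra{+}{+}$ on ion $0$. Since $\ketbra{a}{b}+\ketbra{b}{a}\ge1-2P$,
\begin{equation}
(1-L)/2\le\E\|P\psi(t)\|^2 .
\label{eq:P}
\end{equation}

Define three lengths $R$, $r_0$ and $z_0$ by
\begin{equation}
q_1=\tfrac{4\pi}3pnR^3,\quad q_2=\tfrac{4\pi}3nr_0^3,\quad q_3=\pi^2n^2R^2z_0^4 ,
\end{equation}
and draw a sphere of radius $R$ about ion $0$. We set aside the exceptional ions of (iv), and the configurations in which
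\begin{enumerate}
\item another active ion starts inside the sphere,
\item any ion lies within $r_0$ of ion $0$, or
\item two other ions on opposite sides of the surface are closer than $z_0$.
\end{enumerate}
These three events have probabilities at most $q_1$, $q_2$ and $q_3$. For the third, the points inside the sphere that leave it under a displacement $\mathbf z$ fill a volume of at most $\pi R^2z$. The expected number of such pairs is therefore at most $n^2\int_0^{z_0}\pi R^2z\,4\pi z^2dz=q_3$. In all the excluded cases we use $\|P\psi\|\le1$. Below, $\E'$ is the average with these cases counted as zero.

Let $W'$ consist of all flip-flop terms involving ion $0$, together with those that exchange an active and an inactive ion across the surface. Let $\psi_0(t)$ evolve with $W'$ removed. In this reference evolution ion $0$ behaves as in Sec.~IV\,A, and the rest of the sphere stays inactive. With $U$ the full propagator,
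\begin{equation}
\psi(t)-\psi_0(t)=-i\int_0^tU(t,s)\,W'\psi_0(s)\,ds .
\label{eq:duhamel}
\end{equation}

The density matrix of the other ions is known throughout the reference evolution. Initially it is a function of the numbers of ions in each manifold, multiplied by the projector onto an inactive sphere. Both factors commute with the reference Hamiltonian. It therefore remains the same product state, except that each pulse exchanges $a$ and $b$.

In this state different pairs of ions add incoherently to the mean of $\|W'\psi_0\|^2$. Indeed, for two distinct pairs some ion other than $0$ belongs to only one of them. Its manifold is changed by only one of the two terms, so the cross term has zero trace. For each pair we use the average over directions
\begin{equation}
\overline{(\mathbf u\cdot\mathbf T\cdot\mathbf w)^2}=\tfrac35u^2w^2+\tfrac15(\mathbf u\cdot\mathbf w)^2\le\tfrac45u^2w^2 ,
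\label{eq:angle}
\end{equation}
which holds for real vectors and so applies in the basis of Sec.~II.

We split $W'\psi_0=f_h+f_a$, where $f_a$ contains the $a\leftrightarrow b$ exchanges of ion $0$, and $f_h$ contains the hopping terms.

\emph{Hopping.} Put $J=\mu_0d_h^2/4\pi$. By Eqs.~(\ref{eq:dh}) and (\ref{eq:angle}), a hop from ion $0$ over a distance $r$ contributes at most $\frac45J^2/r^6$ on average. A hop into the sphere over a distance $z$ contributes at most $2p\cdot\frac45J^2/z^6$. Thus
\begin{align}
\E'\|f_h\|^2&\le\frac45J^2\left(\frac{4\pi n}{3r_0^3}+2p\,\frac{2\pi^2n^2R^2}{z_0^2}\right)\nonumber\\
&=\frac45\nu_h^2\left(\frac1{q_2}+\frac{27q_1}{16\sqrt{q_3}}\right).
\label{eq:fh}
\end{align}
Take the $G_\nu$ to be the inactive manifolds of ion $0$ and the levels $a$ and $b$ of the other ions in the sphere. These are empty in $\psi_0$, so $f_h$ does not depend on their shifts. Every term of $f_h$ occupies at least one of them, so Eq.~(\ref{eq:golden}) applies with $m=1$ over the whole storage time. The hopping part of Eq.~(\ref{eq:duhamel}) then has mean square norm at most $2t/\gamma$ times Eq.~(\ref{eq:fh}). The square root of this is the $\zeta$ term in Eq.~(\ref{eq:main}).

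\emph{Exchange of $a$ and $b$.} The partner lies outside the sphere, and the two ions are in opposite levels with probability $p/2$. Hence
\begin{equation}
\E'\|f_a\|^2\le\frac p2\cdot\frac45\left(\frac{\mu_0d^2}{4\pi}\right)^2\frac{4\pi n}{3R^3}=\frac{2\nu_a^2}{5q_1}\equiv\Omega^2 .
\end{equation}
This part of Eq.~(\ref{eq:duhamel}) therefore has root mean square norm at most $\Omega t$.

The pulses refocus $\delta_{0a}-\delta_{0b}$, so here Eq.~(\ref{eq:golden}) can be used only within each half block. Consider the component of $\psi_0$ with ion $0$ in $a$. It depends on $\delta_{0a}$ and $\delta_{0b}$ only through a constant phase and the factor $e^{-i\delta_{0a}s}$. We remove that factor by subtracting $\delta_{0a}$ from the Hamiltonian. The two shifts then enter as
\begin{equation}
\delta_{0b}\ketbra{b}{b}+(-\delta_{0a})\big(1-\ketbra{a}{a}\big).
\end{equation}
The source has ion $0$ in $b$, so Eq.~(\ref{eq:golden}) applies with $m=2$. The same holds for the other component. The two contributions are orthogonal, because they have different total numbers of ions in $b$.

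Each half block thus contributes a root mean square norm of at most $\Omega\sqrt{\tau/\gamma}$. Adding $t/\tau$ of them gives $\Omega t/\sqrt{\gamma\tau}$. The smaller of our two bounds is $\beta/\sqrt{q_1}$.

Finally, $\|P\psi\|\le\|P\psi_0\|+\|\psi-\psi_0\|$, and $\E'\|P\psi_0\|^2\le\alpha^2$ by Eq.~(\ref{eq:L0}). Minkowski's inequality and Eq.~(\ref{eq:P}) now give Eq.~(\ref{eq:main}).

\subsection{Coherence times}

The inputs below are estimates from published data and lowest order perturbation theory.

\emph{Yttrium sums.} The nine nearest yttrium ions lie at 3.40, 3.46, 3.51, 3.62, 3.72, 4.15, 4.70, 4.95 and 5.10\,\AA~\cite{car}, and $|\lambda_k|=139\,\mu\text{T}\,(\text{\AA}/r_k)^3$. Treating the remainder as a continuum of density $18.7\,\text{nm}^{-3}$ gives $\sum\lambda_k^2=69\,\mu\text{T}^2$ and $\sum\lambda_k^4=540\,\mu\text{T}^4$. The lattice sum for site 2 in Ref.~\cite{srivastava} corresponds to $66\,\mu\text{T}^2$. We take $M_2=75\,\mu\text{T}^2$ and $M_4=576\,\mu\text{T}^4$.

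\emph{Curvatures.} The 4.12\,ms estimate and the 4.45\,$\mu$T fluctuation in Ref.~\cite{matsuura} imply a curvature of about 1\,MHz/mT$^2$. A second estimate follows from Eq.~(\ref{eq:chi}). The two splittings in Eq.~(\ref{eq:central}) are near 520\,MHz and differ by the 50\,MHz between D and E, which gives 1.9\,MHz/mT$^2$. We take $\chi_-/2\pi=2$\,MHz/mT$^2$.

One of $a$ and $b$ is level 7 or 10, which to lowest order is over 450\,MHz from every other level. Even a gap of 350\,MHz in Eqs.~(\ref{eq:sumrule}) and (\ref{eq:chi}) limits the sum of its absolute curvatures to 31\,MHz/mT$^2$. Allowing a further $3\chi_-/2$, we take $\chi_+/2\pi=35$\,MHz/mT$^2$. With $F_0$ in $\mu$T,
\begin{equation}
\begin{split}
K&=(7.61+0.51F_0)\times10^7\,\text{s}^{-2},\\
v&=12.57\,F_0\,(17.32+F_0)\,\text{s}^{-1}.
\end{split}
\end{equation}

\emph{Hopping moment.} In a doublet with $|m_I|=m$, the transverse hyperfine terms reverse the electron spin with a small probability $\epsilon$. To lowest order it is at most
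\begin{multline}
\left(\frac{A_x+A_y}{4A_z}\right)^2\bigg[\frac{(I+m)(I-m+1)}{(m-1/2)^2}\\
+\frac{(I-m)(I+m+1)}{(m+1/2)^2}\bigg],
\end{multline}
which is 0.0017 for the lowest doublet and 0.0081 for the next. By Eq.~(\ref{eq:sumrule}), the squared moment left for all transitions out of a doublet state is $\mu^2-\mu_B^2|\mathbf g\hat{\mathbf z}|^2(1/2-\epsilon)^2$. This gives $2.4\mu_B^2$ and $3.8\mu_B^2$, which we raise to $3\mu_B^2$ and $5\mu_B^2$. For these two doublets $d_{ak}^2+d_{bk}^2$ is then at most $6\mu_B^2$ and $10\mu_B^2$. For the other manifolds we use only Eq.~(\ref{eq:sumrule}).

The order of the levels is ambiguous~\cite{rakonjac}. In the less favorable order the second doublet is 739\,MHz above the first and the third is about 1.4\,GHz above it. At 10\,mK the populations per level are then at most $1/2$, $0.0145$ and $8\times10^{-4}$. Therefore $d_h^4\le(9+0.73+2.4)\mu_B^4$, and we take $d_h^2=3.5\mu_B^2$. If \pEr\ replaces $x$ parts per billion (ppb) of the yttrium in each site, $\nu_h=11.2x\,\text{s}^{-1}$.

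\emph{Spectral diffusion.} We let the erbium have natural isotopic abundance, with total density $n_e$ in both sites and randomly signed moments of at most $\mu_e=7.6\mu_B$. We count an ion as exceptional if it has a neighbor inside a sphere of volume $q_0/n_e$. Put $F_*=\mu_0\mu_en_e/3q_0$. The second and fourth powers of the individual fields from outside this sphere have mean sums of at most $2q_0F_*^2$ and $\frac85q_0F_*^4$. It is therefore enough to choose
\begin{equation}
F_0^4\ge\big(12q_0^2+\tfrac85q_0\big)F_*^4 .
\end{equation}

\emph{Linewidth.} We take $4\gamma/2\pi=1$\,MHz, typical of the lines in Ref.~\cite{rakonjac}. If the lines are narrower, reducing $n$ in proportion to $\sqrt\gamma$ preserves the bound.

\begin{table}
\caption{\label{tab:T2}Evaluation of Eq.~(\ref{eq:main}) at 10\,mK, with $\tau=2\,\mu$s and $q_3=0.003$. The values of $\alpha$, $\beta$ and $\zeta$ are rounded up.}
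\begin{ruledtabular}
\begin{tabular}{lccc}
\pEr\ content $x$ (ppb) & 50 & 5 & 2\\
$\nu_a$ (s$^{-1}$) & 0.26 & 0.26 & 0.13\\
Active fraction $p$ & 0.0013 & 0.013 & 0.016\\
$F_0$ ($\mu$T) & 1.7 & 0.3 & 0.2\\
Storage time $t$ (s) & 0.025 & 0.4 & 1\\
\hline
$\alpha$ & 0.078 & 0.092 & 0.122\\
$\beta$ & 0.0024 & 0.038 & 0.047\\
$\zeta$ & 0.090 & 0.036 & 0.023\\
$q_0$ & 0.04 & 0.02 & 0.01\\
$q_1$ & 0.01 & 0.07 & 0.09\\
$q_2$ & 0.11 & 0.06 & 0.05\\
\hline
Lower bound on $L(t)$ & 0.38 & 0.38 & 0.39\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:T2} gives three operating points. In the last column, for example,
\begin{equation}
\frac{1-L}{2}\le0.153+(0.122+0.157+0.110)^2<0.305 ,
\end{equation}
so $L>0.39>1/e$. The right side of Eq.~(\ref{eq:main}) increases with $t$, so the same holds at all earlier times. We conclude that $T_2>25$\,ms at 50\,ppb, $T_2>0.4$\,s at 5\,ppb, and
\begin{equation}
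T_2>1\,\text{s}\quad\text{at 2\,ppb}.
\end{equation}

\section{Prospects for a microwave memory}

Dilution is useful only if the ensemble still couples to a resonator. The square of the collective coupling is proportional to the density, the population difference and the squared transition moment. Since $b$ starts empty, this product is measured by $\nu_a$. For transitions A in Ref.~\cite{rakonjac}, the population difference at 3.2\,K is $1.65\times10^{-3}$. With 50\,ppm and 440\,MHz/T the corresponding value is $0.26\,\text{s}^{-1}$. The first two columns of Table~\ref{tab:T2} match this value and the third has half of it. The comparison is with that sample as it was measured, and it would couple more strongly if cooled.

For a resonator with quality factor $\mathcal Q$ and filling factor $\eta$, the cooperativity is $6\eta\mathcal Q\nu_a/(4\gamma)$. Complete absorption requires this to equal one~\cite{afzelius}. For the one second operating point, absorbing directly on E would need $\eta\mathcal Q=8\times10^6$. The transitions $7\leftrightarrow8$ and $9\leftrightarrow10$, near 500\,MHz, have a squared moment about 40 times larger. At the same linewidth they would need $\eta\mathcal Q\approx2\times10^5$. A $\pi$ pulse on $8\leftrightarrow9$ could then move the coherence to E. We have not analyzed the losses in writing and reading.

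The conditions are demanding. The 50\,ppb column corresponds to the roughly 0.2\,ppm of natural erbium found in nominally undoped \YSO~\cite{dibos}. The other two need crystals 10 and 25 times purer. Other paramagnetic impurities would add to $F_0$. As in Refs.~\cite{matsuura,srivastava}, we have left out $^{29}$Si, so the numbers apply to a host with spin-free silicon. Natural silicon, or a larger curvature than we assumed, would call for a shorter $\tau$.

One second of storage also takes about $4\times10^5$ pulses. The drive field that gave a 2\,$\mu$s $\pi$ pulse on A would give one of about 60\,ns on E, but pulse errors and heating are outside our model. So are nonsecular couplings, spin-lattice relaxation and emission into the resonator. Finally, the suppression of flip-flops relies on the broadening varying from ion to ion. If it does not, Eq.~(\ref{eq:main}) still holds with $2/\gamma$ replaced by $t$ in $\zeta$ and the minimum in $\beta$ replaced by one, and a lower concentration is needed.

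\section{Conclusion}

We have proved a lower bound on the coherence of a zero field ZEFOZ transition that includes the host nuclear spins, arbitrary spectral diffusion and all secular flip-flops. Within the stated model it gives ground state coherence times in \pErYSO\ above 0.4\,s with the microwave coupling of the earlier experiment, and above 1\,s with half its absorption. One second is 670 times the longest value measured in this material at zero field~\cite{rakonjac} and 240 times the predicted limit~\cite{matsuura}. It also exceeds the 0.15\,s measured in $^{171}$Yb$^{3+}$:CaWO$_4$~\cite{tiranov}. These times remain to be demonstrated, but neither the yttrium nuclei nor the erbium flip-flops make an applied field necessary for reaching them.

\end{document}
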